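\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{mathtools}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\oB}{\overline{\mathcal{B}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Deformations of Kirillov's braid algebra]{Deformations of Kirillov's braid algebra and partial Steiner systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 16S37; Secondary 16S80, 20F36, 05B07}

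\begin{abstract}
Let $\cB_n^t$ be the infinitesimal pure braid algebra with the additional
relations $X_{ij}^2=t_{ij}$. In 1997 Kirillov conjectured that it is
finite-dimensional over the polynomial ring in the $t_{ij}$. We prove that it
has finite rank for every $n$. Its quotient by the torsion is a free module with
a basis built from partial Steiner triple systems, and its geometric generic
fibre is a product of tensor products of Clifford algebras. Among the fibres
with non-zero parameters we determine those of generic dimension. Finite
generation of the torsion remains open. We also compute the Hilbert series of
the quadratic dual of the fibre at $t=0$, and confirm Kirillov's prediction on
its poles.

Keywords: Clifford algebra, Drinfeld--Kohno algebra, partial Steiner system, PBW
deformation, quadratic dual.
\end{abstract}

\maketitle

\section*{Introduction}

The infinitesimal pure braid algebra of Kohno~\cite{Ko} and Drinfeld~\cite{Dr}
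has one generator $X_{ij}$ for each pair of strands. Its relations express the
flatness of the Knizhnik--Zamolodchikov connection with residues $X_{ij}$. Up to
a shift by scalars, to ask that each residue satisfies a quadratic equation is
to impose relations $X_{ij}^2=t_{ij}$. The resulting algebra $\cB_n^t$ over
$\Q[t]=\Q[t_{ij}]$ was introduced by Kirillov in~\cite[\S9]{K1}. It has the
group algebra of the symmetric group as a quotient. Its fibre $\cB_n^0$ at $t=0$
is a quadratic algebra, denoted by $4T_n^0$ in~\cite{K2}.

Kirillov proposed $\cB_n^0$ as a companion of the Fomin--Kirillov
algebra~\cite{FK}. He conjectured that $\cB_n^t$ is a ``finite dimensional
module'' over $\Q[t]$, see~\cite[Conjecture~9.2]{K1}. In its weak form this says
that the rank is finite. In its strong form it says that the module is finitely
generated, or equivalently that $\dim\cB_n^0<\infty$, which Kirillov also
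expected. The Hilbert series listed in~\cite[Examples~4.88]{K2} give
$\dim\cB_3^0=12$ and $\dim\cB_4^0=402$. We know of no earlier result on either
form for $n\geq5$. The Fomin--Kirillov algebras, on the other hand, were
recently shown to be infinite-dimensional for $n\geq6$, see~\cite{AAHLRV,Zh}.

Here we prove the weak form for all $n$, and the strong form modulo torsion. The
torsion of $\cB_n^t$ is the ideal generated by explicit elements of degrees
three and four. The quotient by this ideal is free of rank
\[
	d_n=\sum_{\cS}2^{\binom n2-|\cS|},
\]
where $\cS$ runs over the partial Steiner triple systems on $\{1,\dots,n\}$. A
fibre with non-zero parameters $t_{ij}=\tau_{ij}^2$ has dimension $d_n$
precisely when no sum $\tau_{ij}\pm\tau_{jk}\pm\tau_{kl}\pm\tau_{li}$ with
distinct indices vanishes. We do not prove that the torsion is finitely
generated, so the strong form of the conjecture remains open for $n\geq5$.

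After computing the cases $n\leq5$, Kirillov also predicted that the Hilbert
series of the quadratic dual of $\cB_n^0$ is a rational function whose only pole
is at $1$ and has order $\lfloor n/2\rfloor$, see the sentence
following~\cite[Examples~4.88]{K2}. We settle this for all $n$ by giving a basis
and a closed formula. The closest earlier result is due to Walton and
Zhang~\cite{WZ}, who proved that the quadratic dual of the $n$th Fomin--Kirillov
algebra has Gelfand--Kirillov dimension $\lfloor n/2\rfloor$.

Two of our tools were used by Heckenberger and Vendramin~\cite{HV} for the
Fomin--Kirillov algebra on three generators. One is the splitting of a
deformation into Clifford algebras by central idempotents. The other is the
well-known passage from the generic dimension to a basis of every fibre,
see~\cite[Proposition~1.3]{HV}. The main new step is to show that the
idempotents attached to three strands stay central when a fourth strand is
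added. It rests on the commutator identity of Lemma~\ref{lem:slope}.

\medskip
We proceed by increasing the number of strands. Section~\ref{sec:prelim} fixes
the notation, and Section~\ref{sec:three} treats three strands. In
Section~\ref{sec:four} we decide when the fibres on four strands split along
triangles, see Propositions~\ref{pro:split} and~\ref{pro:resonant}.
Section~\ref{sec:general} deals with arbitrary $n$. It contains the basis of the
torsion-free quotient in Theorem~\ref{thm:basis}, the description of the fibres
in Theorem~\ref{thm:fibres}, and the finiteness of the rank in
Theorem~\ref{thm:rank}. The quadratic dual is the subject of
Section~\ref{sec:dual}, where Kirillov's prediction is obtained as
Corollary~\ref{cor:pole}. No proof depends on computer calculations.

\medskip
Our results leave two questions open.

\begin{problem}
	Decide whether the torsion of $\cB_n^t$ is a finitely generated $\Q[t]$-module
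	for $n\geq5$.
\end{problem}

\begin{problem}
	Classify the simple modules of the fibres for which some sum
	$\tau_{ij}\pm\tau_{jk}\pm\tau_{kl}\pm\tau_{li}$ vanishes.
\end{problem}

\section{Preliminaries}
\label{sec:prelim}

We fix a field $\Bbbk$ of characteristic different from $2$ and an integer
$n\geq3$. The letter $\K$ denotes an algebraically closed field containing
$\Bbbk$. Subsets of $\{1,\dots,n\}$ with two and three elements are called
\emph{edges} and \emph{triangles}, respectively. We write $ij$ and $ijk$ for
them. Let $R$ be the polynomial ring over $\Bbbk$ in variables $t_e$, one for
each edge $e$.

\subsection{The algebras and their fibres}

\begin{defn}
	Let $\cB_n^t$ be the $R$-algebra with generators $X_{ij}=X_{ji}$ and relations
	\[
		[X_{ij},X_{ik}+X_{jk}]=0,\qquad [X_{ij},X_{kl}]=0,\qquad X_{ij}^2=t_{ij},
	\]
	where different letters denote different indices. Let $\cB_n^0$ be its quotient
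	by the ideal generated by the $t_e$. For a family $\tau=(\tau_e)$ in $\K$, let
	$\cB_n(\tau)=\cB_n^t\otimes_R\K$, where $t_e$ is sent to $\tau_e^2$.
\end{defn}

The algebra $\cB_n^t$ is graded by $\deg X_e=1$ and $\deg t_e=2$. By the graded
Nakayama lemma, it is a finitely generated $R$-module if and only if
$\dim\cB_n^0<\infty$. The fibre $\cB_n(\tau)$ is filtered, and its associated
graded algebra is a quotient of $\cB_n(0)$. A filtered algebra is called a
\emph{PBW deformation} of its associated graded algebra. Changing the signs of
the $\tau_e$ does not change $\cB_n(\tau)$.

\begin{rem}
	\label{rem:retract}
	For $m\leq n$ there is an algebra map $\cB_m(\tau)\to\cB_n(\tau)$ with
	$X_e\mapsto X_e$. It has a left inverse, which sends $X_e$ to the scalar
	$\tau_e$ whenever $e\not\subseteq\{1,\dots,m\}$. The same holds for any set of
	$m$ indices.
\end{rem}

Let $Y_{ijk}=[X_{ij},X_{ik}]$. The defining relations imply that $Y_{ijk}$ is
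alternating in its indices. For a triangle $\Delta=ijk$ with $i<j<k$ we put
\[
	Y_\Delta=Y_{ijk},\qquad Z_\Delta=X_{ij}+X_{ik}+X_{jk}.
\]
Thus the commutator of two different generators is $\pm Y_\Delta$ if their edges
lie in the triangle $\Delta$, and it is zero if their edges are disjoint.

\begin{defn}
	Let $\cI_n$ be the ideal of $\cB_n^t$ generated by the elements
	\begin{equation}
		\label{eq:I}
		[X_{il},Y_{ijk}],\qquad Y_{ijk}Y_{ijl}
	\end{equation}
	with distinct $i,j,k,l$. Let $\oB_n^t=\cB_n^t/\cI_n$ and
	$\oB_n(\tau)=\oB_n^t\otimes_R\K$.
\end{defn}

\subsection{Resonance}

\begin{defn}
	A triangle $ijk$ is \emph{resonant} for $\tau$ if
	$\tau_{ij}\pm\tau_{jk}\pm\tau_{ki}=0$ for some choice of signs. We say that
	$\tau$ has a \emph{resonant quadrilateral} if
	\[
		\tau_{ij}\pm\tau_{jk}\pm\tau_{kl}\pm\tau_{li}=0
	\]
	for some distinct $i,j,k,l$ and some choice of signs.
\end{defn}

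\begin{rem}
	\label{rem:two}
	If two resonant triangles share an edge, then their other four edges form a
	resonant quadrilateral.
\end{rem}

Let $\K$ be an algebraic closure of the field of fractions of $R$, and let
$\tau_e$ be a square root of $t_e$. We call $\cB_n(\tau)$ and $\oB_n(\tau)$ the
\emph{generic fibres}. These $\tau_e$ are algebraically independent over
$\Bbbk$. Hence they are non-zero, and no triangle or quadrilateral is resonant.

\subsection{Partial Steiner systems}

A \emph{partial Steiner triple system} is a set $\cS$ of triangles no two of
which share an edge. The empty set is allowed. We put
\[
	d_n=\sum_{\cS}2^{\binom n2-|\cS|},
\]
where the sum runs over all such systems on $\{1,\dots,n\}$. For example,
$d_3=12$, $d_4=192$ and $d_5=9984$.

\section{The algebra on three strands}
\label{sec:three}

In this section $a=X_{12}$, $b=X_{13}$ and $c=X_{23}$. The element
$Z_{123}=a+b+c$ is central in $\cB_3^t$, and
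\[
	Y=Y_{123}=[a,b]=[b,c]=[c,a].
\]
Let $h=(t_{23}-t_{12}-t_{13})^2-4t_{12}t_{13}$. Its value at $\tau$ is the
product of the four numbers $\tau_{12}\pm\tau_{13}\pm\tau_{23}$.

\begin{lem}
	\label{lem:Y}
	In $\cB_3^t$ the element $Y$ anticommutes with $a$, $b$ and $c$. Moreover,
	$Z_{123}Y=0$ and $Y^3=hY$.
\end{lem}

\begin{proof}
	We have $aY+Ya=[a^2,b]=0$, and the same argument applies to $b$ and $c$. Adding
	the three equations gives $2Z_{123}Y=0$. Next,
	\[
		Y^2=(ab+ba)^2-4t_{12}t_{13},\qquad
		ab+ba=(Z_{123}-c)^2-t_{12}-t_{13}.
	\]
	Since $(Z_{123}-c)^2Y=t_{23}Y$, the last claim follows.
\end{proof}

\begin{pro}
	\label{pro:three}
	Assume that $\tau_{12}\tau_{13}\tau_{23}\neq0$ and that $123$ is not resonant.
	Then $P_{123}=Y^2/h$ is a central idempotent of $\cB_3(\tau)$, and
	\[
		P_{123}\cB_3(\tau)\simeq\K^{2\times2},\qquad
		(1-P_{123})\cB_3(\tau)\simeq\K^8.
	\]
	In the first factor $a+b+c=0$ and $Y$ is invertible. In the second one $Y=0$,
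	and its characters are
	$(a,b,c)\mapsto(\pm\tau_{12},\pm\tau_{13},\pm\tau_{23})$.
\end{pro}

\begin{proof}
	By Lemma~\ref{lem:Y}, $P_{123}$ is a central idempotent which generates the same
	ideal as $Y$ and is annihilated by $a+b+c$. The quotient by this ideal is
	commutative, which gives the second factor. The first factor is a quotient of
	the Clifford algebra $C$ with generators $a,b$ and relations
	\[
		a^2=\tau_{12}^2,\qquad b^2=\tau_{13}^2,\qquad
		ab+ba=\tau_{23}^2-\tau_{12}^2-\tau_{13}^2.
	\]
	The underlying binary form is nondegenerate because $h\neq0$, so
	$C\simeq\K^{2\times2}$. Conversely, $(a,b,c)\mapsto(a,b,-a-b)$ defines an
	algebra map $\cB_3(\tau)\to C$ which sends $P_{123}$ to $1$.
\end{proof}

If all $\tau_e$ are non-zero, we obtain in this way an idempotent
$P_\Delta\in\cB_n(\tau)$ for each non-resonant triangle $\Delta$. It commutes
with the three generators of $\Delta$. In general it need not commute with the
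other generators.

\section{The algebra on four strands}
\label{sec:four}

Throughout this section $n=4$ and all $\tau_e$ are non-zero. We write
\[
	a=X_{12},\quad b=X_{13},\quad c=X_{23},\quad
	x=X_{14},\quad y=X_{24},\quad z=X_{34}.
\]
Then $[a,z]=[b,y]=[c,x]=0$, and the sum $Z$ of the six generators is central.
Let
\[
	N=\prod_{\pm,\pm}(Z\pm\tau_{12}\pm\tau_{34}),\qquad
	\cA=\cB_4(\tau)[N^{-1}].
\]
The map $E(u)=\frac12(u+aua^{-1})$ projects $\cA$ onto the centralizer of $a$,
and it is a map of bimodules over this centralizer. The centralizer contains $z$
and the elements
\[
	r=b+c,\qquad s=x+y,\qquad \bar r=E(b-c),\qquad \bar s=E(x-y).
\]
Let $p=\tau_{13}^2-\tau_{23}^2$ and $p'=\tau_{14}^2-\tau_{24}^2$.

\begin{lem}
	\label{lem:slope}
	In $\cA$ we have $r\bar r=\bar rr=p$ and $s\bar s=\bar ss=p'$. Moreover, there
	exists $\lambda\in\cA$ which commutes with $a$, $r$, $\bar r$, $s$, $\bar s$ and
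	satisfies
	\begin{equation}
		\label{eq:slope}
		[\bar r,s]=\lambda[r,s],\qquad [\bar s,r]=\lambda[s,r].
	\end{equation}
\end{lem}

\begin{proof}
	We have $r(b-c)=p-Y_{123}$ and $(b-c)r=p+Y_{123}$. Since $E(Y_{123})=0$ by
	Lemma~\ref{lem:Y}, this gives $r\bar r=\bar rr=p$. The claim on $s$ is
	analogous.

	From $[b,y]=[c,x]=0$ it follows that $[b-c,s]=[r,x-y]$. Applying $E$ we obtain
	$[\bar r,s]=[r,\bar s]$. Hence $m=r+s$ and $\bar m=\bar r+\bar s$ commute. Their
	product $J=m\bar m=\bar mm$ therefore has the two expressions
	\[
		J=p+p'+r\bar s+s\bar r=p+p'+\bar rs+\bar sr.
	\]
	Computing $Jr$ with the first and $rJ$ with the second, we find
	\[
		Jr=(p+p')r+r\bar sr+ps=rJ.
	\]
	By symmetry $J$ also commutes with $\bar r$, $s$ and $\bar s$.

	Let $\kappa=Z-a$, so that $m=\kappa-z$. Then
	\[
		N_0=(2\kappa-m)m=\kappa^2-\tau_{34}^2
	\]
	is invertible, because $N_0((Z+a)^2-\tau_{34}^2)=N$. Both $\kappa$ and $N_0$ are
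	central in the centralizer of $a$. Put $\lambda=-N_0^{-1}J$. From
	$N_0\bar m=(2\kappa-m)J$ we conclude that
	\[
		\bar m=\lambda(m-2\kappa).
	\]
	Taking commutators with $s$ and with $r$ gives~\eqref{eq:slope}.
\end{proof}

\begin{lem}
	\label{lem:local}
	Assume that there is no resonant quadrilateral and that $123$ and $124$ are not
	resonant. Then $P=P_{123}$ is central in $\cA$.
\end{lem}

\begin{proof}
	Fix $\alpha=\pm\tau_{12}$, and let $\epsilon=\frac12(1+a/\alpha)$. By
	Proposition~\ref{pro:three},
	\[
		\epsilon=e_0+\sum_{\beta,\gamma}e_{\beta,\gamma},\qquad
		\beta=\pm\tau_{13},\quad\gamma=\pm\tau_{23},
	\]
	where $e_0=\epsilon P$ and $e_{\beta,\gamma}$ is the idempotent of the character
	$(a,b,c)\mapsto(\alpha,\beta,\gamma)$. On these five orthogonal idempotents the
	pair $(r,\bar r)$ takes the scalar values
	\[
		(-\alpha,-p/\alpha)\quad\text{on }e_0,\qquad
		(\beta+\gamma,\beta-\gamma)\quad\text{on }e_{\beta,\gamma}.
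	\]
	The five values are distinct. Hence the idempotents are polynomials in
	$a,r,\bar r$, and they commute with $\lambda$. The triangle $124$ gives in the
	same way
	\[
		\epsilon=f_0+\sum_{\xi,\eta}f_{\xi,\eta},\qquad
		\xi=\pm\tau_{14},\quad\eta=\pm\tau_{24},
	\]
	where $(s,\bar s)$ equals $(-\alpha,-p'/\alpha)$ on $f_0$ and
	$(\xi+\eta,\xi-\eta)$ on $f_{\xi,\eta}$.

	Let $f\neq f'$ be two of the latter idempotents, and let $(\sigma,\bar\sigma)$
	be the difference of the corresponding values of $(s,\bar s)$. The second
	equation of~\eqref{eq:slope} gives $(\bar\sigma-\lambda\sigma)frf'=0$. Up to
	interchanging $f$ and $f'$ there are four cases.
	\begin{enumerate}
		\item For $f_{\xi,\eta}$ and $f_0$ we have $\sigma=\alpha+\xi+\eta\neq0$ and
			$\bar\sigma=\sigma(\xi-\eta)/\alpha$. So $frf'$ is annihilated by
			$\lambda-(\xi-\eta)/\alpha$.
		\item For $f_{\xi,\eta}$ and $f_{-\xi,\eta}$ we have $\sigma=\bar\sigma=2\xi$.
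			So $frf'$ is annihilated by $\lambda-1$.
		\item For $f_{\xi,\eta}$ and $f_{\xi,-\eta}$ we have $\sigma=-\bar\sigma=2\eta$.
			So $frf'$ is annihilated by $\lambda+1$.
		\item For $f_{\xi,\eta}$ and $f_{-\xi,-\eta}$ we have $frf'=0$. Indeed,
			$fbf'=0$ because $b$ commutes with $y$, and $fcf'=0$ because $c$ commutes
			with $x$.
	\end{enumerate}
	The element $\epsilon[r,s]$ is a linear combination of the $frf'$ with
	$f\neq f'$. Therefore
	\begin{equation}
		\label{eq:Phi}
		\Phi(\lambda)\,\epsilon[r,s]=0,\qquad\text{where}\quad
		\Phi(T)=(T^2-1)\prod_{\xi,\eta}\Bigl(T-\frac{\xi-\eta}{\alpha}\Bigr).
	\end{equation}

	Now let $u$ be $e_{\beta,\gamma}se_0$ or $e_0se_{\beta,\gamma}$. By the first
	equation of~\eqref{eq:slope} and the computation in case (1), $u$ is annihilated
	by $\lambda-(\beta-\gamma)/\alpha$. The corresponding component of $[r,s]$ is
	$\pm(\alpha+\beta+\gamma)u$, so by~\eqref{eq:Phi} $u$ is also annihilated by
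	$\Phi(\lambda)$. We have $\beta-\gamma\neq\pm\alpha$ since $123$ is not
	resonant, and $\beta-\gamma\neq\xi-\eta$ since there is no resonant
	quadrilateral. Thus $\Phi((\beta-\gamma)/\alpha)\neq0$ and $u=0$. It follows
	that $e_0$ commutes with $s$. Summing over the two values of $\alpha$, we see
	that $P$ commutes with $s$, and hence with $z=Z-a-r-s$.

	Finally, let $w=[P,x]=-[P,y]$. The first expression shows that $w$ commutes with
	$c$, and the second one that it commutes with $b$. Hence $w$ commutes with
	$P=[b,c]^2/h$. As $P$ is idempotent, $w=[P,[P,w]]=0$.
\end{proof}

\begin{lem}
	\label{lem:central}
	Assume that there is no resonant quadrilateral and that $123$, $124$ and $134$
	are not resonant. Then $P_{123}$, $P_{124}$ and $P_{134}$ are central in
	$\cB_4(\tau)$ and pairwise orthogonal.
\end{lem}

\begin{proof}
	Let $u\in\cB_4(\tau)$. By Lemma~\ref{lem:local}, a power of $N$ annihilates
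	$[P_{123},u]$. Exchanging the indices $2$ and $3$, so does a power of
	\[
		N'=\prod_{\pm,\pm}(Z\pm\tau_{13}\pm\tau_{24}).
	\]
	As polynomials in $Z$, the elements $N$ and $N'$ are coprime, since a common
	root would give a resonant quadrilateral with edges $12$, $24$, $34$, $13$.
	Hence $P_{123}$ is central. By symmetry, so are $P_{124}$ and $P_{134}$.

	Consider the factor $P_{123}P_{124}\cB_4(\tau)$. In it $c=-a-b$ and $y=-a-x$,
	and $Y_{123}$ is invertible. The relations $[b,y]=[c,x]=0$ give
	\[
		Y_{123}=[a,b]=[b,x]=-[a,x]=-Y_{124}.
	\]
	Therefore $y-b$ commutes with $a$. It also commutes with $b$, and hence with
	$Y_{123}$. On the other hand, both $b$ and $y$ anticommute with
	$Y_{123}=-Y_{124}$ by Lemma~\ref{lem:Y}. Thus $y=b$, and then $x=c$. If the
	factor were non-zero, we would get $\tau_{13}^2=\tau_{24}^2$ and
	$\tau_{14}^2=\tau_{23}^2$, and so a resonant quadrilateral. Hence
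	$P_{123}P_{124}=0$. The other two products are treated in the same way.
\end{proof}

\begin{pro}
	\label{pro:split}
	If there is no resonant quadrilateral, then all elements~\eqref{eq:I} are zero
	in $\cB_4(\tau)$.
\end{pro}

\begin{proof}
	By Remark~\ref{rem:two} at most one triangle is resonant. After renumbering we
	may assume that the triangles containing $1$ are not. Then
	Lemma~\ref{lem:central} splits $\cB_4(\tau)$ into four factors, with units
	$P_{123}$, $P_{124}$, $P_{134}$ and $1-P_{123}-P_{124}-P_{134}$.

	In the last factor $Y_{123}=Y_{124}=Y_{134}=0$. In the first one
	$Y_{124}=Y_{134}=0$. There $y$ commutes with $a$ and $b$, hence with $c=-a-b$,
	and so $Y_{234}=0$ as well. The second and third factors are similar. Thus for
	each factor there is a triangle $\Delta$ such that $Y_{\Delta'}=0$ for all
	$\Delta'\neq\Delta$. In that factor the generators $X_e$ with
	$e\not\subseteq\Delta$ are central, and the elements~\eqref{eq:I} vanish.
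\end{proof}

For the converse we use a four-dimensional module. It comes from a
hypergeometric solution of the Knizhnik--Zamolodchikov equations with two
integration variables, as in~\cite{SV}, but we check its properties directly.

\begin{pro}
	\label{pro:resonant}
	If there is a resonant quadrilateral, then one of the elements~\eqref{eq:I} is
	non-zero in $\cB_4(\tau)$.
\end{pro}

\begin{proof}
	After renumbering and changing signs,
	$\tau_{13}+\tau_{24}=\tau_{14}+\tau_{23}$. Then there exist
	$l_0,\dots,l_4\in\K$ such that
	\[
		2\tau_{12}=l_1+l_2,\qquad 2\tau_{34}=l_3+l_4,\qquad
		2\tau_{ik}=l_0+l_i+l_k
	\]
	for $i\in\{1,2\}$ and $k\in\{3,4\}$. Since $\tau_{12}\tau_{34}\neq0$, we may
	assume that $l_1l_3\neq0$.

	Let $U$ and $W$ be vector spaces with bases $u_1,u_2$ and $w_3,w_4$. We write
	tensors in $U\otimes W$ by juxtaposition, and put
	\[
		u=l_1u_1+l_2u_2,\qquad w=l_3w_3+l_4w_4,\qquad
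		v_{ik}=l_0u_iw_k+uw_k+u_iw.
	\]
	Define endomorphisms of $U\otimes W$ by
	\begin{gather*}
		L_{12}(u_iw_k)=2\tau_{12}u_iw_k-uw_k,\qquad
		L_{34}(u_iw_k)=2\tau_{34}u_iw_k-u_iw,\\
		L_{ik}(u_jw_l)=\delta_{ij}\delta_{kl}v_{ik}.
	\end{gather*}
	Then $L_e^2=2\tau_eL_e$ for all edges $e$. The maps $L_{12}$ and $L_{34}$
	commute, and the products of $L_{13}$ with $L_{24}$, and of $L_{14}$ with
	$L_{23}$, are zero in both orders. Moreover,
	\[
		L_{12}v_{13}=l_2(u_1-u_2)(l_0w_3+w),\qquad L_{23}v_{13}=l_2v_{23},
	\]
	so that $(L_{12}+L_{23})v_{13}=l_2v_{13}$. The coefficient of $u_1w_3$ in
	$(L_{12}+L_{23})(u_jw_l)$ is $l_2$ for $(j,l)=(1,3)$, and it is zero otherwise.
	Hence
	\[
		(L_{12}+L_{23})L_{13}=l_2L_{13}=L_{13}(L_{12}+L_{23}).
	\]
	The construction is symmetric under the permutations $(1\,2)$, $(3\,4)$ and
	$(1\,3)(2\,4)$. This gives two of the three relations for each triangle, and the
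	third follows from them. Therefore $X_e\mapsto L_e-\tau_e$ defines a
	$\cB_4(\tau)$-module.

	Now $L_{13}$ annihilates $u_2w_4$ and its images under $L_{12}$ and $L_{34}$.
	Consequently,
	\[
		[X_{34},Y_{123}]\,u_2w_4=L_{13}L_{12}L_{34}(u_2w_4)=l_1l_3v_{13}.
	\]
	The coefficient of $u_1w_3$ in $v_{13}$ is $2\tau_{13}\neq0$, so
	$[X_{34},Y_{123}]\neq0$.
\end{proof}

\section{The algebra on $n$ strands}
\label{sec:general}

Fix a total order on the edges. For a set $F$ of edges, let $X_F$ be the ordered
product of the $X_e$ with $e\in F$.

In $\oB_n^t$ the element $Y_\Delta$ anticommutes with the three generators of
$\Delta$, by Lemma~\ref{lem:Y}. It commutes with all other generators, by the
defining relations and~\eqref{eq:I}. Hence
$Y_\Delta\oB_n^t=\oB_n^tY_\Delta$. Moreover, for a partial Steiner triple system
$\cS$ the product $Y_\cS=\prod_{\Delta\in\cS}Y_\Delta$ does not depend on the
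order of the factors. We call $F$ \emph{admissible} for $\cS$ if $jk\notin F$
whenever $ijk\in\cS$ and $i<j<k$. There are $2^{\binom n2-|\cS|}$ admissible
sets.

\begin{lem}
	\label{lem:span}
	The $d_n$ elements $X_FY_\cS$, where $\cS$ is a partial Steiner triple system
	and $F$ is admissible for $\cS$, span the $R$-module $\oB_n^t$.
\end{lem}

\begin{proof}
	For each $\cS$ consider the cyclic left module
	\[
		Q_\cS=\oB_n^tY_\cS\Big/\sum_{\cS'\supsetneq\cS}\oB_n^tY_{\cS'}.
	\]
	Let $\Delta\notin\cS$. Either $\Delta$ shares an edge with a member of $\cS$,
	and then $Y_\Delta Y_\cS=0$, or $\cS\cup\{\Delta\}$ is a partial Steiner triple
	system. In both cases $Y_\Delta$ acts by zero on $Q_\cS$. Hence two generators
	commute on $Q_\cS$ unless their edges lie in the same member of $\cS$.

	Let $\Delta=ijk\in\cS$ with $i<j<k$. Then
	$Z_\Delta\oB_n^tY_\Delta=Z_\Delta Y_\Delta\oB_n^t=0$ by Lemma~\ref{lem:Y}. Thus
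	on $Q_\cS$ we have
	\[
		X_{jk}=-X_{ij}-X_{ik},\qquad
		X_{ij}X_{ik}+X_{ik}X_{ij}=t_{jk}-t_{ij}-t_{ik}.
	\]
	It follows that $Q_\cS$ is spanned by the $X_FY_\cS$ with admissible $F$. Since
	$Y_\emptyset=1$, the claim follows by descending induction on $|\cS|$.
\end{proof}

\begin{lem}
	\label{lem:modules}
	Assume that all $\tau_e$ are non-zero and that no triangle is resonant. Then
	\begin{equation}
		\label{eq:product}
		\oB_n(\tau)\simeq\prod_{\cS}
		\Bigl(\K^{2^{|\cS|}\times2^{|\cS|}}\Bigr)^{2^{\binom n2-3|\cS|}}.
	\end{equation}
	In particular, $\dim\oB_n(\tau)=d_n$.
\end{lem}

\begin{proof}
	Choose $\cS$, and choose a sign for each of the $\binom n2-3|\cS|$ edges not
	contained in a member of $\cS$. Let $V=\bigotimes_{\Delta\in\cS}\K^2$. The three
	generators of $\Delta\in\cS$ act on the corresponding tensor factor through the
	simple two-dimensional module of Proposition~\ref{pro:three}. Each remaining
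	$X_e$ acts by $\pm\tau_e$, with the chosen sign.

	Two generators commute on $V$ unless their edges lie in the same member of
	$\cS$. Hence the defining relations hold and the elements~\eqref{eq:I} act by
	zero. The $\oB_n(\tau)$-module $V$ is simple. It determines $\cS$, as the set of
	triangles $\Delta$ with $Y_\Delta V\neq0$, and it determines the signs.
	Therefore $\oB_n(\tau)$ maps onto the right hand side of~\eqref{eq:product}.
	The latter has dimension $d_n$, so the map is bijective by
	Lemma~\ref{lem:span}.
\end{proof}

We can now state the main results.

\begin{thm}
	\label{thm:basis}
	The $R$-module $\oB_n^t$ is free, and the elements of Lemma~\ref{lem:span} form
	a basis. For every $\tau$, the algebra $\oB_n(\tau)$ is a PBW deformation of
	$\oB_n(0)$, whose Hilbert series is
	\[
		\sum_{\cS}q^{2|\cS|}(1+q)^{\binom n2-|\cS|}.
	\]
\end{thm}

\begin{proof}
	By Lemma~\ref{lem:modules} the generic fibre of $\oB_n^t$ has dimension $d_n$.
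	Thus the $d_n$ spanning elements are linearly independent in that fibre, and
	hence over $R$. They therefore give a basis of every fibre. The associated
	graded algebra of $\oB_n(\tau)$ is a quotient of $\oB_n(0)$ of the same
	dimension, so the two are isomorphic. Finally, $X_FY_\cS$ has degree
	$|F|+2|\cS|$.
\end{proof}

\begin{thm}
	\label{thm:fibres}
	Assume that all $\tau_e$ are non-zero.
	\begin{enumerate}
		\item We have $\dim\cB_n(\tau)\geq d_n$. Equality holds if and only if there is
			no resonant quadrilateral.
		\item If there is no resonant quadrilateral, then $\cB_n(\tau)$ is semisimple
			if and only if no triangle is resonant. It is then isomorphic to the product
			in~\eqref{eq:product}.
	\end{enumerate}
\end{thm}

\begin{proof}
	(1) By Theorem~\ref{thm:basis}, the quotient $\oB_n(\tau)$ of $\cB_n(\tau)$ has
	dimension $d_n$. The kernel is generated by the elements~\eqref{eq:I}, and each
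	of them involves only four indices. By Remark~\ref{rem:retract} and
	Propositions~\ref{pro:split} and~\ref{pro:resonant}, they all vanish exactly
	when there is no resonant quadrilateral.

	(2) By (1) we have $\cB_n(\tau)=\oB_n(\tau)$. If no triangle is resonant, then
	Lemma~\ref{lem:modules} applies. If $\Delta$ is resonant, then $Y_\Delta^3=0$ by
	Lemma~\ref{lem:Y}, and $Y_\Delta\neq0$ by Theorem~\ref{thm:basis}. Since
	$Y_\Delta\oB_n(\tau)=\oB_n(\tau)Y_\Delta$, this element generates a non-zero
	nilpotent ideal.
\end{proof}

For $\Bbbk=\Q$, the next theorem is the weak form of~\cite[Conjecture~9.2]{K1}.

\begin{thm}
	\label{thm:rank}
	The $R$-module $\cB_n^t$ has finite rank $d_n$. Its torsion submodule is the
	ideal $\cI_n$, and as an $R$-module
	\[
		\cB_n^t\simeq R^{d_n}\oplus\cI_n.
	\]
	The torsion is non-zero if and only if $n\geq4$.
\end{thm}

\begin{proof}
	The quotient $\cB_n^t/\cI_n$ is free of rank $d_n$ by Theorem~\ref{thm:basis}.
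	This gives the decomposition, and shows that $\cI_n$ contains the torsion. By
	Theorem~\ref{thm:fibres} the generic fibre of $\cB_n^t$ has dimension $d_n$.
	Hence $\cI_n$ has rank zero, that is, it consists of torsion elements.

	Clearly $\cI_3=0$. For $n\geq4$, take $\tau_e=1$ for all $e$. Then there is a
	resonant quadrilateral, so $\dim\cB_n(\tau)>d_n$ and $\cI_n\neq0$.
\end{proof}

\begin{cor}
	For $n\geq4$ we have $\dim\cB_n^0>d_n$. In particular, the generic fibre of
	$\cB_n^t$ is not a PBW deformation of $\cB_n(0)$. Moreover,
	\[
		\log d_n=\Bigl(\frac16+o(1)\Bigr)n^2\log n.
	\]
\end{cor}

\begin{proof}
	We have $\dim\cB_n^0\geq\dim\cB_n(\tau)$ for all $\tau$, and the latter exceeds
	$d_n$ when all $\tau_e$ are $1$. Let $s_n$ be the number of partial Steiner
	triple systems, so that $s_n\leq d_n\leq2^{\binom n2}s_n$. Each system has at
	most $n^2/6$ members, which gives $s_n\leq(en)^{n^2/6}$ for large $n$. For
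	$n\equiv1,3\pmod 6$, the number of Steiner triple systems is
	$((1+o(1))n/e^2)^{n^2/6}$ by a theorem of Keevash~\cite{Ke}. Since $s_n$
	increases with $n$, the claim follows.
\end{proof}

\begin{rem}
	For $n=4$, Theorem~\ref{thm:basis} gives the coefficients
	\[
		1,\ 6,\ 19,\ 40,\ 55,\ 46,\ 21,\ 4,
	\]
	with sum $192$. According to~\cite[Examples~4.88]{K2}, the Hilbert series of
	$\cB_4^0$ over $\Q$ has coefficients
	\[
		1,\ 6,\ 19,\ 42,\ 70,\ 90,\ 87,\ 57,\ 23,\ 6,\ 1,
	\]
	with sum $402$. Thus the torsion accounts for more than half of $\cB_4^0$.
\end{rem}

\section{The quadratic dual}
\label{sec:dual}

Let $\cB_n^!$ be the quadratic dual of $\cB_n^0$, and let $\theta_e$ be the
generators dual to the $X_e$. The space of relations of $\cB_n^0$ is spanned by
the tensors $X_e\otimes X_e$ and by antisymmetric tensors. Among the
antisymmetric tensors, the latter span a subspace of codimension one for each
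triangle. Taking the orthogonal complement, we find that the defining relations
of $\cB_n^!$ are
\begin{gather}
	\label{eq:anti}
	\theta_e\theta_f+\theta_f\theta_e=0\qquad(e\neq f),\\
	\label{eq:arnold}
	\theta_{ij}\theta_{jk}+\theta_{jk}\theta_{ki}+\theta_{ki}\theta_{ij}=0.
\end{gather}
By~\eqref{eq:anti}, the squares $\zeta_e=\theta_e^2$ are central.

\begin{lem}
	\label{lem:zeta}
	For distinct $i,j,k$ we have $\zeta_{ij}\theta_{ik}=\zeta_{ij}\theta_{jk}$ and
	$\zeta_{ij}\zeta_{ik}=0$.
\end{lem}

\begin{proof}
	The commutator of $\theta_{ij}$ with the left hand side of~\eqref{eq:arnold} is
	$2\zeta_{ij}(\theta_{jk}-\theta_{ik})$. This proves the first equation.
	Multiplying it by $\theta_{ik}$ on the left and on the right and adding, we get
	\[
		2\zeta_{ij}\zeta_{ik}
		=\zeta_{ij}(\theta_{ik}\theta_{jk}+\theta_{jk}\theta_{ik})=0.\qedhere
	\]
\end{proof}

For a finite set $V$, let $\Omega(V)$ be the exterior algebra on generators
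$\omega_{ij}=\omega_{ji}$, for distinct $i,j\in V$, modulo the
relations~\eqref{eq:arnold} in the $\omega_{ij}$. By a theorem of
Arnold~\cite{Ar}, its Hilbert series is $\prod_{j=1}^{|V|-1}(1+jq)$.

A \emph{matching} is a set $M$ of pairwise disjoint edges. Let $V_M$ be obtained
from $\{1,\dots,n\}$ by deleting the larger end of each edge in $M$. Let
$\pi\colon\{1,\dots,n\}\to V_M$ send each deleted index to its partner and fix
the other indices. Choose a basis of $\Omega(V_M)$ consisting of monomials, and
let $W_M$ be the set of the same monomials in the $\theta_{ij}$.

\begin{thm}
	\label{thm:dual}
	The elements
	\begin{equation}
		\label{eq:dualbasis}
		\Bigl(\prod_{e\in M}\theta_e^{k_e}\Bigr)w,\qquad
		M\text{ a matching},\quad k_e\geq2,\quad w\in W_M,
	\end{equation}
	where the product is ordered, form a basis of $\cB_n^!$.
\end{thm}

\begin{proof}
	Let $\zeta_M=\prod_{e\in M}\zeta_e$ and
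	\[
		Q_M=\zeta_M\cB_n^!\Big/\sum_{M'\supsetneq M}\zeta_{M'}\cB_n^!,
	\]
	where $M'$ runs over matchings. Let $ij\notin M$. By Lemma~\ref{lem:zeta},
	$\zeta_{ij}$ acts by zero on $Q_M$, and $\theta_{ij}$ acts as
	$\theta_{\pi(i)\pi(j)}$. No edge contained in $V_M$ belongs to $M$. Hence the
	generators attached to these edges act on $Q_M$ through $\Omega(V_M)$, and they
	anticommute with the $\theta_e$ for $e\in M$. Thus $Q_M$ is spanned by the
	elements~\eqref{eq:dualbasis} attached to $M$. By descending induction on $|M|$,
	the elements~\eqref{eq:dualbasis} span $\cB_n^!$.

	Let $C_M$ be the graded tensor product, with the usual sign rule, of the
	polynomial rings $\Bbbk[\theta_e]$ for $e\in M$ and of $\Omega(V_M)$. All
	generators have degree one. We claim that there is an algebra map
	$\varphi_M\colon\cB_n^!\to C_M$ with
	\[
		\varphi_M(\theta_e)=\theta_e\quad(e\in M),\qquad
		\varphi_M(\theta_{ij})=\omega_{\pi(i)\pi(j)}\quad(ij\notin M).
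	\]
	The relations~\eqref{eq:anti} are clearly preserved. If a triangle contains no
	edge of $M$, then $\pi$ is injective on it, and~\eqref{eq:arnold} is sent to a
	relation of $\Omega(V_M)$. If it contains an edge $e\in M$, then the generators
	of its other two edges have the same image $\omega$. In this case the left hand
	side of~\eqref{eq:arnold} is sent to $\theta_e\omega+\omega^2+\omega\theta_e=0$.
	This proves the claim.

	Suppose that there is a non-trivial linear relation among the
	elements~\eqref{eq:dualbasis}. Choose $M$ minimal under inclusion among the
	matchings that occur in it. Since $\varphi_M(\zeta_f)=0$ for $f\notin M$, the
	map $\varphi_M$ annihilates the terms attached to all other matchings that
	occur. It sends the elements attached to $M$ to linearly independent elements of
	$C_M$. This is a contradiction.
\end{proof}

\begin{cor}
	\label{cor:pole}
	The Hilbert series of $\cB_n^!$ is
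	\[
		H_n(q)=\sum_{m=0}^{\lfloor n/2\rfloor}\frac{n!}{2^m\,m!\,(n-2m)!}\,
		\frac{q^{2m}}{(1-q)^m}\prod_{j=1}^{n-m-1}(1+jq).
	\]
	It is a rational function whose only pole is at $q=1$, and this pole has order
	$\lfloor n/2\rfloor$.
\end{cor}

\begin{proof}
	There are $n!/(2^m\,m!\,(n-2m)!)$ matchings with $m$ edges, and $|V_M|=n-m$ for
	each of them. Hence the formula follows from Theorem~\ref{thm:dual}. The summand
	with index $m$ has a pole of order exactly $m$ at $q=1$, and no other pole.
\end{proof}

\begin{rem}
	For small $n$ the formula gives
	\begin{align*}
		(1-q)H_3(q)&=1+2q+2q^2+q^3,\\
		(1-q)^2H_4(q)&=1+4q+6q^2+2q^3-4q^4-3q^5,\\
		(1-q)^2H_5(q)&=1+8q+26q^2+40q^3+24q^4-3q^5-6q^6.
	\end{align*}
	These are the three series recorded in~\cite[Examples~4.88]{K2}.
\end{rem}

\end{document}
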